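# Radó's theorem for arbitrary complex vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radó's theorem is proved for Hölder continuous solutions of every smooth complex vector field, and hence on every abstract CR manifold. For merely continuous functions it is shown to fail on strictly pseudoconvex CR structures arbitrarily close to that of the sphere.

## 1. Introduction

Radó [11] discovered that a continuous function which is holomorphic wherever it does not vanish is holomorphic throughout its domain. Rosay and Stout [13] carried this over to CR functions on strictly pseudoconvex hypersurfaces, and Alexander [1] replaced the zero set by the preimage of a closed polar set. Chirka [5] treated locally Lipschitz hypersurfaces and preimages of pluripolar sets under CR mappings. Merker and Porten [9, Open question 2.9] asked what happens in higher codimension.

The statement makes sense for any equation $Lu=0$, where $L$ is a complex vector field. It was proved for locally solvable fields by Hounie and Tavares [6]; see Berhanu and Hounie [4] for systems of corank one. In all these settings there is a complete system of first integrals, which a smooth field need not have [10]. We show what remains of Radó's theorem without them.

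**Theorem 1.** *Let $L$ be any smooth complex vector field on a manifold, and let $u$ be locally Hölder continuous with some positive exponent. If $Lu=0$ outside $u^{-1}(0)$, then $Lu=0$ everywhere.*

No integrability, solvability or condition on the Levi form is assumed. The theorem applies to each field of a system separately, and so to abstract CR manifolds of any dimension and codimension.

**Corollary.** *Let $f$ be a Hölder continuous mapping of a smooth abstract CR manifold into $\mathbb C^p$, and let $E\subset\mathbb C^p$ be closed and countable. If $f$ is CR outside $f^{-1}(E)$, then it is CR everywhere.*

Indeed, suppose that the closed set of points near which $f$ is not CR is nonempty. By Baire's theorem, $f$ equals a constant $a$ on a nonempty relatively open part of this set. Theorem 1, applied to the components of $f-a$, gives a contradiction.

The Hölder condition cannot be dropped, even in the geometric situation of Rosay and Stout.

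**Theorem 2.** *Let $\Gamma$ be a smooth strictly pseudoconvex hypersurface in $\mathbb C^2$, and let $V\subset\Gamma$ be open and nonempty. Arbitrarily close in $C^\infty$ to the induced CR structure, and equal to it outside a compact subset of $V$, there is a smooth strictly pseudoconvex CR structure for which Radó's theorem fails. More precisely, there are a totally disconnected compact set $\Sigma\subset V$ of measure zero and a continuous function $u$ on $\Gamma$ such that $u=0$ on $\Sigma$, $u$ is smooth and CR on $\Gamma\setminus\Sigma$, and $u$ is not CR on $\Gamma$.*

By [13] these structures are not locally embeddable, so they are not counterexamples to the question in [9]. We do not determine the exact modulus of continuity separating the two theorems, and we do not treat uncountable polar sets.

Theorem 1 is proved in Sections 2–5. High powers of $u$ are solutions, and the problem is to divide one by another. We transfer them to a free nilpotent group, extend them almost holomorphically, and divide there. The loss in this division does not depend on the step of the group. The use of free groups comes from Rothschild and Stein [14], and the Gaussian integrals from Baouendi and Treves [3].

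Theorem 2 is proved in Sections 6–8. Small errors are absorbed into the coefficients of the field, as in Cohen's example of nonuniqueness and its CR version by Rosay [12]. We also use holomorphic functions which are extremely small on a short arc and only mildly large elsewhere. This balance is the one behind the null series of Kozma and Olevskii [7].

Throughout, *smooth* means $C^\infty$, and equations are understood in the sense of distributions. If $u$ is a continuous solution of $Lu=0$, its mollifications satisfy $Lu_\delta\to0$ locally uniformly (Friedrichs' lemma). Hence products of continuous solutions are solutions.

We shall need Tumanov's theorem [15], [2, Chapter VIII]. Let $M=\{\varrho=0\}\ni0$ be a smooth generic submanifold of $\mathbb C^n$, where $\varrho$ is a submersion into $\mathbb R^l$. Suppose that the complex tangent fields and their iterated brackets span $T_0M$. Then, for every neighbourhood $M'$ of $0$ in $M$, all continuous CR functions on $M'$ extend holomorphically to one wedge
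$$W=\{\zeta\text{ near }0:\ \varrho(\zeta)\in\mathcal C\},$$
where $\mathcal C$ is a nonempty open convex cone. Consequently $\sup_W|h|\le\sup_{M'}|h|$ for entire $h$, since otherwise some function $1/(h-h(\zeta))$ would not extend.

## 2. Reduction to a nilpotent group

It suffices to work near $0\in\mathbb R^N$. Write $L=X_1+iX_2=\sum a_j\partial/\partial y_j$ with $X_1,X_2$ real. Assume that $u\in C^\alpha$, $0<\alpha\le1$, and $|u|\le1/2$. Fix an integer $k>1/\alpha$.

Take cutoff functions $\chi_\delta$ which vanish within distance $\delta$ of $u^{-1}(0)$, equal $1$ at distances greater than $3\delta$, and have gradient $O(1/\delta)$. For $l\ge k$,
$$L(\chi_\delta u^l)=u^lL\chi_\delta=O(\delta^{l\alpha-1})\to0 .$$
Thus $u^k$ and $u^{k+1}$ are solutions.

Let $m\ge2$. Consider the free real associative algebra on $e_1,e_2$, modulo the words of length greater than $m$. Let $\mathfrak g$ be the Lie algebra generated in it by $e_1,e_2$, and put $G=\exp\mathfrak g$, $G^c=\exp(\mathfrak g\otimes\mathbb C)$. A homogeneous basis of $\mathfrak g$ beginning with $e_1,e_2$ gives exponential coordinates $G=\mathbb R^d$, $G^c=\mathbb C^d$. The group law is polynomial, the identity is $0$, and Lebesgue measure on $G$ is bi-invariant.

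The dilations $\delta_se_j=se_j$ define automorphisms. A polynomial $P$ has *weight* $l$ if $P\circ\delta_s=s^lP$. Elements of $\mathfrak g\otimes\mathbb C$ act as left-invariant, divergence-free fields on $G$, and as holomorphic fields on $G^c$. Put
$$\Lambda=e_1+ie_2,\qquad \Pi(\zeta)=\zeta\exp(i\zeta_2\Lambda).$$
The map $\Pi$ projects $G^c$ onto $\{\zeta_2=0\}$ along the orbits of $\Lambda$. In the polynomial coordinates $(\Pi(\zeta),-i\zeta_2)$ the field $\Lambda$ is the last partial derivative. Hence it maps the polynomials of weight $l+1$ onto those of weight $l$.

We use the norm $|\zeta|=\max|\zeta_j|$ and the cubes $B_a=\{x\in G:|x|<a\}$. Fix $R$ so that $B_R$ contains all products of four elements of $\overline B_2$.

**Proposition.** *Put $\gamma=1/(3k(k+2))$. There is $K=K(k,m)$ such that the following holds for all sufficiently small $\eta>0$. Let $f\in C(B_R)$ and $F_1,F_2\in C^1(B_R)$ be bounded by $1$, and let*
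$$|F_1-f^k|+|F_2-f^{k+1}|\le\eta,\qquad |\nabla F_j|\le\eta^{-k},\qquad|\Lambda F_j|\le\eta^K .$$
*Then $\left|\int f\,\Lambda\phi\,dp\right|\le C(\phi,k,m)\,\eta^\gamma$ for every $\phi\in C_c^\infty(B_1)$.*

We first deduce Theorem 1 from this. Since $\gamma$ does not depend on $m$, we can fix $m$ with $m\alpha\gamma>1$.

For $p\in G$ and $0\le l\le m$, take the part of $p^{-1}$ consisting of words of length $l$. Substitute $X_j$ for $e_j$ and apply the resulting operator to the coordinate vector $y$. This gives a *real* vector $Z_l(p,y)$, smooth in $y$ and polynomial of weight $l$ in $p$. In particular, $Z_0=y$ and $Z_1=-(p_1X_1+p_2X_2)y$. Differentiation of $(p\exp te_j)^{-1}=\exp(-te_j)p^{-1}$ gives
$$\Lambda Z_{l+1}=-LZ_l\qquad(l<m).$$
By the surjectivity of $\Lambda$, we can continue this recursion with complex $Z_l$ of weight $l$, up to any index $n>m$. For small $r>0$ put
$$Z=\sum_{l\le n}r^lZ_l,\qquad Z^0=\sum_{l\le m}r^lZ_l,\qquad \sigma=r^m .$$
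For $p\in B_R$ we then have $(\Lambda+rL)Z=r^{n+1}LZ_n$ and $Z-Z^0=O(r\sigma)$.

The map $y\mapsto Z^0(p,y)$ is close to the identity. So for $x$ near $0$ the equation $Z^0=x$ has a unique solution, smooth in $(r,p,x)$:
$$y_r(p,x)=x+r(p_1X_1+p_2X_2)(x)+O(r^2).\tag{1}$$
Let $\vartheta$ be a cutoff function equal to $1$ on a neighbourhood of all these points. Define
$$J(p,y)=\sigma^{-N}\vartheta(y)\,e^{-\pi (Z-x)\cdot(Z-x)/\sigma^2}\det Z_y,\qquad I_g(p)=\int g(y)J(p,y)\,dy .$$
The substitution $w=(Z^0-x)/\sigma$ turns the exponential into $e^{-\pi(w+O(r))^2}$. For $g\in C^\alpha$ it gives
$$I_1=1+O(r),\qquad I_g=g(y_r)I_1+O(\sigma^\alpha),\qquad\nabla I_g=O(r/\sigma).$$

The formula for the derivative of a determinant gives
$$(\Lambda+rL+r\operatorname{div}a)\det Z_y=\det Z_y\cdot\operatorname{tr}\bigl(Z_y^{-1}((\Lambda+rL)Z)_y\bigr).$$
The terms containing $\nabla\vartheta$ are exponentially small. Therefore $\Lambda J+r\operatorname{div}_y(Ja)=O(r^n\sigma^{-N-2})$, and
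$$\Lambda I_g=O(r^n\sigma^{-N-2})\quad\text{whenever }Lg=0 .$$

For large $n$, the Proposition thus applies with
$$f(p)=u(y_r(p,x)),\quad F_1=I_{u^k}/I_1,\quad F_2=I_{u^{k+1}}/I_1,\quad \eta=Cr^{m\alpha}.$$
Since $\int\Lambda\phi=0$, it gives, uniformly in $x$,
$$\int\frac{u(y_r(p,x))-u(x)}r\,\Lambda\phi(p)\,dp=O(r^{m\alpha\gamma-1})\to0 .$$
By (1), the left side converges, as a distribution in $x$, to
$$\int(p_1X_1u+p_2X_2u)\,\Lambda\phi\,dp=-Lu\int\phi\,dp .$$
Hence $Lu=0$. It remains to prove the Proposition.

## 3. Almost holomorphic extension

In Sections 3–5, $\tau$ is a large parameter. The positive constants $c,C$ may change from line to line, and do not depend on $\tau$, $\eta$ or the functions being extended. Consider the entire function
$$\kappa_\tau(\zeta)=\prod_{j=1}^d\frac{\sin\tau\zeta_j}{\pi\zeta_j}\,e^{-\tau\zeta_j^2}.$$
It satisfies
$$|\kappa_\tau(\zeta)|\le\tau^d\exp\Bigl(\tau\sum_j\bigl(|\operatorname{Im}\zeta_j|+|\operatorname{Im}\zeta_j|^2-|\operatorname{Re}\zeta_j|^2\bigr)\Bigr).$$
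Thus $\|\kappa_\tau\|_{L^1(G)}\le C\tau^d$, and $|\kappa_\tau|\le e^{C\tau}$ on each bounded set. For each fixed $a\in(0,1)$ there is $b(a)>0$ such that
$$|\kappa_\tau(x\zeta)|\le Ce^{-c\tau}\qquad(x\in G,\ a\le|x|\le1,\ |\zeta|\le b(a)).\tag{2}$$
Moreover, for entire $h$,
$$\Bigl|\int_{B_a}h\kappa_\tau\,dx-h(0)\Bigr|\le Ce^{-c\tau}\sup_{|\zeta|\le a}|h|.\tag{3}$$
To see (3) in one variable, split the sine into $e^{\pm i\tau\zeta}$ and move the two integrals to the broken lines from $-a$ through $\pm ia/2$ to $a$. The residue is $h(0)$, and the integrands are exponentially small on these lines. The general case follows by iteration.

Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. For $F\in C^1(B_1)$ define the entire function
$$T_\tau F(\zeta)=\int\chi(y)F(y)\kappa_\tau(y\zeta^{-1})\,dy .$$
For real $\zeta$ it equals $\int(\chi F)(y\zeta)\kappa_\tau(y)\,dy$. Hence $\Lambda T_\tau F$ is obtained by replacing $\chi F$ with $\Lambda(\chi F)$. Write $\|\cdot\|$ for the supremum over $B_1$. By (2),
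$$|\Lambda T_\tau F(\zeta)|\le Ce^{-c\tau}\|F\|+e^{C\tau}\|\Lambda F\|\qquad(|\zeta|\le b(1/2)).\tag{4}$$

Take a polydisc $\Delta$ about $0$ so small that the curves $\zeta\exp(it\zeta_2\Lambda)$, $0\le t\le1$, joining $\zeta\in\Delta$ to $\Pi(\zeta)$, stay in the region of (4). The kernel of $d\Pi$ is $\mathbb C\Lambda$. So, for small $\Delta$, the set $M'=\Pi(G\cap\Delta)$ is a generic submanifold of $\{\zeta_2=0\}$. The images of $e_1,e_2$ are complex tangent to it and generate its tangent space by brackets.

Let $W$ be Tumanov's wedge for $M'$, and put $\mathcal W=\Delta\cap\Pi^{-1}(W)$. We have $|T_\tau F|\le C\tau^d\|F\|$ on $G$. Pass from $G\cap\Delta$ to $M'$ by (4), then to $W$, and then to $\mathcal W$ by (4) again. This gives
$$\sup_{\mathcal W}|T_\tau F|\le C\tau^d\|F\|+e^{C\tau}\|\Lambda F\|.\tag{5}$$

The submersion $\varrho\circ\Pi$ vanishes on $G$, so there is $v_0\in\mathfrak g$ with $d(\varrho\circ\Pi)_0(iv_0)\in\mathcal C$. By Taylor's formula, for some $a_0>0$,
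$$x\exp(itv)\in\mathcal W\qquad(x\in B_{a_0},\ v\in\mathfrak g,\ |v-v_0|<a_0,\ 0<t<a_0).\tag{6}$$
Fix $a<\min(a_0/2,1/4)$ and $\psi\in C_c^\infty(B_a)$ equal to $1$ on $B_{a/2}$. Put $q=\exp(it_0v_0)$ and $q_s=\delta_sq$. We shall use two paths ending at $q$:
$$g_t=\exp(itv_0)\quad(0\le t\le t_0),\qquad g_t=q_t\quad(0\le t\le1).$$
Choose $t_0\in(0,a_0)$ so small that $|g_tq^{-1}|\le b(a/4)$ along both.

For holomorphic $h$, the function $h(xg_t)$ is annihilated by $\partial_t-\dot g_tg_t^{-1}$, the second term being a left-invariant field in $x$. Given a $C^1$ function $V(x,t)$, differentiate $\int\psi V\kappa_\tau(xg_tq^{-1})\,dx$ in $t$ and integrate by parts. If $t_2$ is the end of the parameter interval, (2) yields
$$\begin{aligned}&\Bigl|\int\psi V(x,t_2)\kappa_\tau(x)\,dx-\int\psi V(x,t_1)\kappa_\tau(xg_{t_1}q^{-1})\,dx\Bigr|\\&\qquad\le Ce^{-c\tau}\sup|V|+e^{C\tau}\int_{t_1}^{t_2}\sup_{B_a}|(\partial_t-\dot g_tg_t^{-1})V|\,dt.\end{aligned}\tag{7}$$

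Now define the *extension* $U$ of a function $F$ by
$$E_\tau F=\int\psi(x)F(x)\kappa_\tau(xq^{-1})\,dx,\qquad F_{p,s}(x)=F(p\,\delta_sx),\qquad U(p,s)=E_\tau F_{p,s}.$$
Let $\mathcal N$ be a sufficiently small closed cube in $G\times\mathbb R$ centred at $(0,1)$. For entire $h$ and $(p,s)\in\mathcal N$ we have
$$|E_\tau h_{p,s}-h(pq_s)|\le Ce^{-c\tau}\sup_{\mathcal W}|h|.\tag{8}$$
Indeed, apply (7) along the first path to $V=h(p\,\delta_s(xg_t))$. The argument of $h$ lies in $\overline{\mathcal W}$ by (6). Then apply (3) on a small polydisc where $p\,\delta_s(xq)\in\mathcal W$, and (2) on the rest of $B_a$.

**Lemma 1.** *There is $C_0$ with the following property. If $|F|\le A$ and $|\Lambda F|\le Ae^{-C_0\tau}$ on $B_1$, then there is an entire function $H$ such that*
$$\sup_{\mathcal W}|H|\le CA\tau^d,\qquad\sup_{\mathcal W}|\Lambda H|\le CAe^{-c\tau},\qquad\|U-H(pq_s)\|_{C^1(\mathcal N)}\le CAe^{-c\tau}.$$

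*Proof.* Assume $A=1$. We take $H=T_{\mu\tau}F$ with a large constant $\mu$. Once $\mu$ is fixed, the first two estimates follow from (4) and (5) for large $C_0$.

For $(p,s)\in\mathcal N$, the substitution $y=p\,\delta_sx$ gives $U(p,s)=\int F\Phi\,dy$. As $\mathcal N$ is small, $|y-x|<a/20$. So $\Phi$ is supported in $B_{1/2}$ and is $O(e^{-c\tau})$ outside $B_{0.3a}$. On $B_{0.45a}$ it coincides with an entire function which is $O(e^{C\tau})$ on bounded sets. By Fubini's theorem,
$$E_\tau H_{p,s}=\int\chi F\Phi^\sharp\,dy,\qquad\Phi^\sharp(y)=\int\Phi(x^{-1}y)\kappa_{\mu\tau}(x)\,dx .$$

Choose $a'$ so that $|x^{-1}y-y|<a/20$ for $x\in B_{a'}$, $y\in B_1$. The complement of $B_{a'}$ contributes $O(e^{C\tau-c\mu\tau})$ to $\Phi^\sharp$. If $|y|\le0.35a$, the integral over $B_{a'}$ is $\Phi(y)+O(e^{C\tau-c\mu\tau})$ by (3). For the other $y\in B_1$, both this integral and $\Phi(y)$ are $O((\mu\tau)^de^{-c\tau})$. Thus $\Phi^\sharp-\Phi=O(e^{-c\tau})$ on $B_1$ for a suitable $\mu$. Together with (8), this proves the third estimate in the supremum norm.

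By Cauchy's inequalities for $\kappa_\tau$ and $H$, the derivatives of order $l$ of $U$ and of $H(pq_s)$ are bounded by $C_le^{C\tau}$, with $C$ independent of $l$. Interpolation between $C^0$ and $C^l$, for large $l$, gives the estimate in $C^1$. ∎

Introduce the fields
$$D=\partial_s-\dot q_sq_s^{-1},\qquad\Lambda_s=q_s\Lambda q_s^{-1}.$$
They take $H(pq_s)$ to $0$ and to $(\Lambda H)(pq_s)$ respectively. We have $s\dot q_sq_s^{-1}=\delta_s(\dot q_1q^{-1})$ and $s\Lambda_s=\delta_s(q\Lambda q^{-1})$. Hence $\dot q_sq_s^{-1}$ is bounded and $\Lambda_s=\Lambda+O(s)$ for $s\le1$. Also, $sD$ and $s\Lambda_s$ are invariant under the maps
$$(p',s')\mapsto(p\,\delta_sp',ss').\tag{9}$$
The extension of $F_{p,s}$ is the composition of $U$ with (9).

Suppose that $|F|\le1$, $|\nabla F|\le Ce^\tau$ and $|\Lambda F|\le e^{-C_0\tau}$ on $B_R$. Applying Lemma 1 to $F_{p,s}$, we obtain, for $0<s\le1$ and $pB_1\subset B_R$,
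$$|U|\le C\tau^d,\qquad|DU|+|\Lambda_sU|\le Ce^{-c\tau}/s .\tag{10}$$
By (8), $E_\tau1=1+O(e^{-c\tau})$, so $|U(p,s)-F(p)|\le Ce^{-c\tau}+se^{C\tau}$. Therefore, with a large constant $C_1\ge1$,
$$|U(p,s_0)-F(p)|\le Ce^{-c\tau},\qquad s_0=e^{-C_1\tau}.\tag{11}$$

## 4. The relation between the extensions

Return to the Proposition. Put $\tau=C_2\log(1/\eta)$ and $K=C_0C_2$, where $C_2\ge k$ will be fixed in Section 5. The extensions $U_1,U_2$ of $F_1,F_2$ satisfy (10) and (11). We show that they inherit the approximate relation $F_2^k\approx F_1^{k+1}$. The argument is a quantitative form of Holmgren's uniqueness proof.

**Lemma 2.** *For $p\in B_2B_2$ and $0<s\le1$, with constants independent of $C_2$,*
$$|U_2^k-U_1^{k+1}|\le C\tau^d\eta+Ce^{-c\tau}.$$

*Proof.* Replacing $F_j$ by $(F_j)_{p,s}$, we may take $(p,s)=(0,1)$. Put $V=U_2^k-U_1^{k+1}$ and $F_0=F_2^k-F_1^{k+1}$. By (10) and (11), over $B_a$ we have
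$$|V|\le\tau^C,\qquad\int_{s_0}^1\sup_{B_a}|DV|\,ds\le Ce^{-c\tau},\qquad|V(\cdot,s_0)-F_0|\le Ce^{-c\tau}.$$
Apply (7) along $q_s$, $s_0\le s\le1$, with the kernel $\kappa_{\tau'}$. Here $\tau'$ is a fixed multiple of $\tau$, at most $\tau/2$, and so small that these errors and $s_0$ absorb the factor $e^{C\tau'}$. With a new $c$ we get
$$\int\psi V(x,1)\kappa_{\tau'}(x)\,dx=E_{\tau'}F_0+O(e^{-c\tau}).$$

By Lemma 1, near $x=0$ the function $V(x,1)$ differs by $O(e^{-c\tau})$ from an entire function bounded by $\tau^C$ on a fixed polydisc. So the left side is $V(0,1)+O(e^{-c\tau})$, by (2) and (3).

On the right, $|F_0|\le C\eta$ and $|\Lambda F_0|\le Ce^{-C_0\tau}$. Lemma 1, with $\tau'$ and $A=C\eta+Ce^{-C_0\tau/2}$, gives $|E_{\tau'}F_0|\le C\tau^dA$. ∎

## 5. Removability of the zero set

Fix $C_2$ so large that the finitely many errors of the form $\tau^Ce^{-c\tau}$ below are less than $\eta^2$ for small $\eta$. Put
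$$\varepsilon=\eta^{1/(k+2)},\qquad\Psi(w_1,w_2)=\frac{w_2\bar w_1}{|w_1|^2+\varepsilon^2},\qquad S=\Psi(U_1,U_2).$$
Lemma 2 gives $|U_2|^k\le|U_1|^{k+1}+\varepsilon^{k+1}$, whence
$$|U_2|\le2(|U_1|^2+\varepsilon^2)^{(k+1)/(2k)},\qquad|S|\le\tau^C.\tag{12}$$
The function $\Psi$ is holomorphic in $w_2$, and
$$|\nabla\Psi|\le C(1+|w_2|)\varepsilon^{-2},\qquad \frac{\partial\Psi}{\partial\bar w_1}=\frac{\varepsilon^2w_2}{(|w_1|^2+\varepsilon^2)^2}.$$
If $Y$ is $sD$ or $s\Lambda_s$, it follows from (10) and (12) that
$$|YS|\le\eta+2\varepsilon^{1/k}\Theta,\qquad\Theta=\frac{\varepsilon|Y\overline U_1|}{|U_1|^2+\varepsilon^2}.\tag{13}$$

To integrate $\Theta$ we use an inequality in one variable. Let $\xi$ be holomorphic for $|t|<2$, real on the real axis, and bounded by $A\ge1$. By Jensen's formula, it takes almost every value $y$ at most $C\log^+(2A/|y-\xi(0)|)$ times on $[-1,1]$. Changing the variable to $y=\xi(t)$, we find
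$$\int_{-1}^1\frac{\varepsilon|\xi'|}{\xi^2+\varepsilon^2}\,dt\le C\int_{\mathbb R}\log^+\frac{2A}{|y-\xi(0)|}\,\frac{\varepsilon\,dy}{y^2+\varepsilon^2}\le C\log\frac{2A}\varepsilon .$$

On $\mathcal N$, replace $U_1$ by the function $H(pq_s)$ of Lemma 1. This changes $\Theta$ by at most $1$. The new function is holomorphic and $O(\tau^d)$ on a fixed complex neighbourhood of $(0,1)$. As $\mathcal N$ is small, the last inequality applies to its real and imaginary parts on every coordinate segment of $\mathcal N$. Thus $\int_{\mathcal N}\Theta\le C\tau$.

By invariance, the same bound holds for the composition of $\Theta$ with (9). Integrate it over $p\in B_2$, $s_0/2\le s\le1/2$, with respect to $dp\,ds/s$. For fixed $(p',s')\in\mathcal N$, the map $(p,s)\mapsto(p\,\delta_sp',ss')$ preserves this measure, and its image covers $B_1\times[s_0,1/4]$. Hence (13) gives
$$\int_{s_0}^{1/4}\!\!\int_{B_1}\bigl(|DS|+|\Lambda_sS|\bigr)\,dp\,ds\le C\tau^2s_1^2,\qquad s_1=\varepsilon^{1/(2k)}.\tag{14}$$

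Let $I(s)=\int S(p,s)\Lambda\phi(p)\,dp$, and allow constants to depend on $\phi$. By (14), there is $s\in[s_1,2s_1]$ with $\int_{B_1}|\Lambda_sS|\,dp\le C\tau^2s_1$. Since $\Lambda=\Lambda_s+O(s)$, integration by parts gives $|I(s)|\le C\tau^Cs_1$. Next,
$$I'(s)=\int DS\,\Lambda\phi\,dp-\int S\,(\dot q_sq_s^{-1})\Lambda\phi\,dp .$$
So (12) and (14) give $|I(s_0)|\le C\tau^Cs_1$ as well.

Finally, by (11) and the hypothesis on $F_1,F_2$,
$$S(\cdot,s_0)=f\,\frac{|f|^{2k}}{|f|^{2k}+\varepsilon^2}+O(\eta\varepsilon^{-2})=f+O(\varepsilon^{1/k}).$$
Therefore $\left|\int f\Lambda\phi\right|\le C\tau^C\eta^{1/(2k(k+2))}\le C\eta^\gamma$. This proves the Proposition and Theorem 1. ∎

## 6. Moving the defect

We turn to Theorem 2, and release the notation of Sections 2–5. The plan is to start with a smooth function which is not CR, and repeatedly move its defect $Lu$ to sets where $|u|$ is smaller.

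Let $B$ be the unit ball of $\mathbb C_z\times\mathbb R_t$, let $L_*=\partial_{\bar z}-iz\partial_t$ be the Lewy operator [8], and write $\nabla'u=(u_z,u_t)$. Fix a small absolute constant $\varepsilon_0$. Call a triple $(L,u,\Omega)$ *admissible* if

- $L=\partial_{\bar z}+a\partial_z+b\partial_t$ is smooth on $\overline B$ and $\|L-L_*\|_{C^2}<\varepsilon_0$;
- $u$ is smooth and $\nabla'u\ne0$ on $\overline B$;
- $\Omega\subset B$ is open and $Lu$ has compact support in $\Omega$.

**Lemma 3.** *For each $j\ge2$ there is $\theta_j\in(0,1)$, depending only on $j$, with the following property. Let $(L,u,\Omega)$ be admissible, let $M,\varepsilon>0$, and suppose $|u|\le M$ on $\Omega$. Then there is an admissible triple $(L',u',\Omega')$ such that*

(a) *$L'=L$ and $u'=u$ outside a compact subset of $\Omega$, $\|L'-L\|_{C^j}<\varepsilon$, and $\|u'-u\|_{L^1}<\varepsilon$;*

(b) *$|u'|\le3M$ on $\Omega$ and $|u'|\le(1-\theta_j)M$ on $\Omega'$;*

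(c) *$\Omega'\Subset\Omega$, and the volume of $\Omega'$ and the diameters of its components are less than $\varepsilon$.*

The proof occupies this section and the next. An integer $n$, depending only on $j$, will be chosen at the end. For a large parameter $\lambda$ put
$$\nu=Lu,\qquad N=3(n+2),\qquad s=\lambda^{-2/5},\qquad\rho=\lambda^{-3/5}.$$
Implied constants may depend on all the data except $\lambda$. Take $\beta,\tilde\beta\in C_c^\infty(\Omega)$ with values in $[0,1]$, such that $\beta=1$ near $\operatorname{supp}\nu$ and $\tilde\beta=1$ near $\operatorname{supp}\beta$. All changes will take place within $\operatorname{supp}\tilde\beta$.

*Concentration in tubes.* Let $\mu_0$ be a smooth function with integral $1$, supported in the unit disc. Put
$$\mu(z)=\frac{s^2}{\rho^2}\sum_{c\in s\mathbb Z[i]}\mu_0\Bigl(\frac{z-c}\rho\Bigr)=\sum_{\xi\in(2\pi/s)\mathbb Z^2}\hat\mu_0(\rho\xi)e^{i\xi\cdot z},$$
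where $\xi\cdot z$ is the real scalar product. As $a$ is small, $\ell_\xi=iL(\xi\cdot z)$ satisfies $|\ell_\xi|\ge|\xi|/4$. For $\xi\ne0$ define
$$f_{\xi,0}=\nu/\ell_\xi,\qquad f_{\xi,l+1}=-Lf_{\xi,l}/\ell_\xi .$$
The function $f_{\xi,l}$ and its derivatives are $O(|\xi|^{-l-1})$. Set
$$u_1=u+\sum_{\xi\ne0}\hat\mu_0(\rho\xi)e^{i\xi\cdot z}\sum_{l<N}f_{\xi,l}.$$
Then $u_1=u$ off $\operatorname{supp}\nu$. Comparing the lattice sums with integrals, and telescoping in $l$, we get
$$\|u_1-u\|_{C^l}=O(s^2\rho^{-1-l})=O(\lambda^{-1/5}\rho^{-l}),\qquad Lu_1=\mu\nu+O(s^N).\tag{15}$$

*Approximate solutions along a line.* For $c\in\mathbb C$ write $\zeta=z-c$ and
$$P_cf=\sum_{l=0}^N\frac{(-\bar\zeta)^l}{l!}L^lf .$$
Since $L\bar\zeta=1$, we have $LP_cf=O(|\zeta|^N)$. Also $P_cf=f+O(|\zeta|)$, and $P_cf=f$ on any open set where $Lf=0$.

The function $w^0=t+i(|z|^2-2\bar cz+|c|^2)$ satisfies $L_*w^0=0$ and $\operatorname{Im}w^0=|\zeta|^2$. Define $A(t)$ by $\bar A+aA=-Lw^0$ on the line $z=c$. Its $C^2$ norm is at most an absolute multiple of $\varepsilon_0$. Put
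$$w_c=P_c(w^0+A(t)\zeta).$$
In the Taylor expansion of $w_c-w^0$ in $\zeta,\bar\zeta$, the linear part is $A\zeta+\bar A\bar\zeta$, which is real. The quadratic part is bounded by an absolute multiple of $\varepsilon_0|\zeta|^2$. Hence, for $|\zeta|\le s$ and large $\lambda$,
$$|\zeta|^2/2\le\operatorname{Im}w_c\le2|\zeta|^2,\qquad w_c=t+O(|\zeta|).$$

Take a cutoff function $0\le\chi\le1$ supported in $|z|<1/2$ and equal to $1$ for $|z|\le1/4$. Put $h_c=\chi(\zeta/s)e^{i\lambda w_c}$. Since $\lambda s^2=\lambda^{1/5}$ and $\lambda\rho^2=\lambda^{-1/5}$,
$$|h_c|\le e^{-\lambda|\zeta|^2/2},\qquad Lh_c=O(\lambda s^N),\qquad h_c=e^{i\lambda\operatorname{Re}w_c}+o(1)\ \text{ for }|\zeta|\le\rho.\tag{16}$$

*Two functions on the disc.* For $0<r<1$ let $g_r(h)=-2rh/(1-rh)$. Then $g_r(0)=0$, and on the unit circle $\operatorname{Re}g_r=1-\mathcal P_r$, where $\mathcal P_r$ is the Poisson kernel. Choose $r$ and closed arcs $I_1\subset\operatorname{int}I_2$, centred at $1$, so that $\operatorname{Re}g_r<-10(n+1)$ on $I_2$. Then choose $r'$ with $\mathcal P_{r'}\le1/2$ off $I_1$. Put
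$$G=\lambda^{g_r/10},\qquad H=\exp\bigl(-g_{r'}/\mathcal P_{r'}(1)\bigr).$$
We have $G(0)=H(0)=1$, and $|G|\le\lambda^{1/10}$, $|H|\le e$ on the closed disc. Moreover,
$$|G|\le\lambda^{-n-1}\ \text{ near }I_2,\qquad|H|\le1-3\theta\ \text{ on the circle off }I_1.\tag{17}$$
Here $\theta>0$ and the neighbourhood of $I_2$ depend only on $n$. So $H$ decreases the modulus outside a short arc, and $G$ almost annihilates the defect on that arc.

*The new function.* In each of the disjoint cylinders $|z-c|<s/2$, $c\in s\mathbb Z[i]$, put
$$u_2=u_1+(G(h_c)-1)(u_1-P_cu),\qquad u_3=\bigl(1+(H(h_c)-1)P_c\beta\bigr)u_2 .$$
Outside the cylinders put $u_3=u_2=u_1$. These functions are smooth and equal $u$ off $\operatorname{supp}\beta$.

By (15), $u_2=u+O(\lambda^{-1/10})$. The factor defining $u_3$ is $1-\beta+\beta H(h_c)+O(s)$, and it is also $1+O(|h_c|)$. Since $\sum_c\int|h_c|=O(\lambda^{-1}s^{-2})$, we obtain
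$$|u_3|\le eM+o(1)\ \text{ on }\Omega,\qquad\|u_3-u\|_{L^1}\to0.\tag{18}$$
As $P_c\beta=1$ on $\operatorname{supp}\nu$, differentiation using (15) and (16) gives
$$Lu_3=H(h_c)G(h_c)\mu\nu+O(\lambda^2s^N).$$

Take a smooth function $\omega$ on the circle, equal to $0$ on $I_1$ and to $1$ off $I_2$. Define
$$\nu'=\omega(e^{i\lambda\operatorname{Re}w_c})\,H(h_c)G(h_c)\mu\nu$$
in the cylinders, and $\nu'=0$ elsewhere. We have $\mu=O(\lambda^{2/5})$. So (16) and (17) show that, for large $\lambda$,
$$Lu_3-\nu'=O(\lambda^{-n}),\qquad|u_3|\le(1-2\theta)M\ \text{ on }\operatorname{supp}\nu'.\tag{19}$$
Each differentiation in these formulas costs at most a factor $\lambda\log\lambda$. Thus
$$\|u_3\|_{C^l}+\|\nu'\|_{C^l}=O(\lambda^{l+1})\qquad(l\ge0),\tag{20}$$
with exponents independent of $n$.

## 7. Correction of the vector field

To absorb the error in (19) we need a lower bound on the gradient. We obtain it by a small random perturbation. Put
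$$u'=u_3+\sum_c\bigl(\alpha_cP_c\tilde\beta+\alpha'_cP_c((z-c)\tilde\beta)\bigr)h_c ,$$
where $c$ now runs over the $O(\lambda^6)$ points of $\lambda^{-3}\mathbb Z[i]$ in the unit disc. The coefficients $\alpha_c,\alpha'_c$ are independent and uniformly distributed in the disc of radius $\lambda^{-8}$. For all their values,
$$\|u'-u_3\|_{C^l}=O(\lambda^{l-2}),\qquad L(u'-u_3)=O(\lambda^{-n}).\tag{21}$$
In particular, $|\nabla'u'|$ is bounded below off $\operatorname{supp}\beta$, where $u_3=u$.

Let $x=(z,t)\in\operatorname{supp}\beta$, and let $c$ be the lattice point nearest to $z$. At $(c,t)$, the functions multiplying $\alpha_c$ and $\alpha'_c$ have $\nabla'$ equal to
$$e^{i\lambda t}(O(\lambda),\,i\lambda)\qquad\text{and}\qquad e^{i\lambda t}(1,0).$$
Their second derivatives are $O(\lambda^2)$, so these vectors change by $O(\lambda^{-1})$ on passing to $x$. Their determinant at $x$ therefore has modulus at least $1$. Fixing all the other coefficients, we see that $|\nabla'u'(x)|\le2\delta$ with probability $O(\delta^4\lambda^{32})$.

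By (20) and (21), $\nabla'u'$ has Lipschitz constant $O(\lambda^3)$. Thus $|\nabla'u'|\ge\delta$ on $\operatorname{supp}\beta$ as soon as $|\nabla'u'|>2\delta$ on a fixed net of $O(\lambda^9\delta^{-3})$ points. This fails with probability $O(\lambda^{41}\delta)$. For large $\lambda$ we can therefore choose the coefficients so that
$$|\nabla'u'|\ge\lambda^{-42}\quad\text{on }\overline B.\tag{22}$$

Now put
$$L'=L-\frac{Lu'-\nu'}{|\nabla'u'|^2}\Bigl(\overline{u'_z}\,\partial_z+\overline{u'_t}\,\partial_t\Bigr).$$
Then $L'u'=\nu'$, and $L'-L$ has compact support in $\Omega$. By (19)–(22),
$$\|L'-L\|_{C^0}=O(\lambda^{42-n}),\qquad\|L'-L\|_{C^{2j}}=O(\lambda^{A_j}),$$
where the integer $A_j$ depends only on $j$. Take $n=A_j+43$, and let $\theta_j$ be the corresponding $\theta$. Interpolation gives $\|L'-L\|_{C^j}=O(\lambda^{-1/2})$.

The support of $\nu'$ lies in the tubes $|z-c|<2\rho$, $c\in s\mathbb Z[i]$, whose total volume in $B$ is $O(\rho^2/s^2)$. It misses the surfaces $\lambda\operatorname{Re}w_c\in2\pi\mathbb Z$. These cut the tubes into pieces of diameter $O(\rho)$, because $\operatorname{Re}w_c=t+O(\rho)$ there.

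Let $\Omega'$ be a sufficiently small neighbourhood of $\operatorname{supp}\nu'$. For large $\lambda$ the triple $(L',u',\Omega')$ is admissible and satisfies (c). Properties (a) and (b) follow from (18), (19), (21) and the estimate for $L'-L$. Lemma 3 is proved. ∎

## 8. The nonremovable set

Choose a point of $V$. After an affine change of coordinates and a quadratic shear, $\Gamma$ is given near this point by
$$\operatorname{Im}w=\varphi(z,t)=|z|^2+O(|z|^3+|z||t|+t^2),\qquad t=\operatorname{Re}w .$$
Its CR structure is spanned by
$$L_0=\partial_{\bar z}-\frac{i\varphi_{\bar z}}{1+i\varphi_t}\,\partial_t .$$
After a dilation $(z,w)\mapsto(Rz,R^2w)$ with large $R$, the ball $\overline B$ parametrizes a part of $V$, and $\|L_0-L_*\|_{C^2}<\varepsilon_0$ on it.

Let $u_0$ be the sum of $z$ and a small function in $C_c^\infty(B)$, chosen so that $L_0u_0\not\equiv0$. Then $(L_0,u_0,\Omega_0)$, with $\Omega_0=B$, is admissible. Fix $\phi\in C_c^\infty(B)$ with $\int u_0\,L_0^t\phi\ne0$, where $L_0^t$ is the transposed operator.

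Choose integers $j_l\to\infty$, all greater than a prescribed number, repeating each value so often that $\sum_l\theta_{j_l}=\infty$. This is possible because $\theta_j$ depends only on $j$. Apply Lemma 3 successively with $j=j_l$ and accuracy $2^{-l}\varepsilon$. We obtain admissible triples $(L_l,u_l,\Omega_l)$ such that, on $\Omega_l$,
$$|u_l|\le M_l=\sup_B|u_0|\prod_{i<l}(1-\theta_{j_i}),\qquad M_l\to0 .$$

The fields $L_l$ converge in $C^\infty$ to a field $L$. It is as close to $L_0$ as we wish, and equals $L_0$ outside a compact subset of $B$. It therefore defines a strictly pseudoconvex CR structure on $\Gamma$.

For $i\ge l$ we have $u_i=u_l$ outside $\Omega_l$. On $\Omega_l$ we have $|u_i|\le3M_l$, by (b) applied at the last step which changed the value at the given point. Hence $u_l$ converges uniformly to a continuous function $u$, which we extend by $z$ to the rest of $\Gamma$. It vanishes on
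$$\Sigma=\bigcap_l\overline{\Omega_l}=\bigcap_l\Omega_l .$$
By (c), this compact set is totally disconnected and has measure zero.

On $B\setminus\overline{\Omega_l}$ we have $L=L_l$, $u=u_l$ and $L_lu_l=0$. Thus $u$ is smooth and CR off $\Sigma$. On the other hand, (a) gives
$$\int u\,L^t\phi=\int u_0\,L_0^t\phi+O(\varepsilon),$$
which is nonzero for small $\varepsilon$. So $Lu\ne0$, and Theorem 2 is proved. ∎
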